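\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\topdf}{\texorpdfstring}
\newcommand{\triqui}{\vartriangleleft}
\newcommand{\iso}{\overset\cong\longrightarrow}
\newcommand{\Gami}{\Gamma^\infty}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Small stabilizations and $K$-regularity]{Small stabilizations, dyadic intervals, and $K$-regularity}
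\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \texttt{arXiv:1304.3508}, Corti\~nas proved that algebraic and homotopy $K$-theory agree on the small stabilization $I_{S(\fA)}$ when $S=c_0$ and $\fA$ is a $C^*$-algebra, and when $S=\ell^{\infty-}$ and $\fA$ is a unital Banach algebra. His argument passes through infinitesimal $K$-theory and a computation of relative cyclic homology. We give a short proof which needs neither. It combines Suslin--Wodzicki excision with an Eilenberg swindle on the dyadic subintervals of $[0,1]$, and shows that $I_{S(\fA)}$ is in fact $K$-regular. From the same swindle we obtain the vanishing of the relative cyclic homology, the homotopy invariance of $K_*(I_{S(\fA)})$, and the splitting off of topological $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fA$ be a complex Banach algebra, and let $S$ be one of the sequence ideals
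\[
c_0,\qquad \ell^{\infty-}=\bigcup_{p<\infty}\ell^p.
\]
Abadie and Corti\~nas \cite{hl} introduced the algebra $\Gami(\fA)$ of $\N\times\N$ matrices over $\fA$ with bounded entries and a bounded number of nonzero entries in each row and column. The matrices whose entries have norms forming an element of $S$ make up an ideal $I_{S(\fA)}$, which is a small counterpart of the stabilization of $\fA$ by an operator ideal. The main theorem of \cite{tight} (Theorem 7.1.9 there) compares its algebraic $K$-theory with Weibel's homotopy $K$-theory. It says that
\begin{equation}\label{intro:compa}
K_n(I_{S(\fA)})\iso KH_n(I_{S(\fA)})\qquad(n\in\Z)
\end{equation}
if $S=c_0$ and $\fA$ is a $C^*$-algebra, or if $S=\ell^{\infty-}$ and $\fA$ is unital. Combined with \cite{hl}, it implies that $K_n(I_{S(\fA)})$ is invariant under continuous, respectively H\"older, homotopies, and has $\Ktop_n(\fA)$ as a direct summand for $n\ge0$.

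The proof in \cite{tight} has three parts. The first is that $I_{S(\fA)}$ is $H$-unital, so that the excision theorem of Suslin and Wodzicki \cite{sw} applies. The second is an exact sequence from \cite{hl} relating $K$, $KH$ and cyclic homology. It comes from a homotopy invariance theorem applied to infinitesimal $K$-theory, and so depends on excision for that theory \cite{kabi}. The third is the identity
\begin{equation}\label{intro:hc}
HC_*(\Gami(\fA):I_{S(\fA)})=0,
\end{equation}
which is obtained from flatness of the ideal, Quillen's spectral sequence \cite{qui}, the K\"unneth formula, and the commutator theorem of Dykema, Figiel, Weiss and Wodzicki \cite{dfww}.

In this article we keep the first part and replace the other two by one elementary argument, Proposition \ref{prop:swindle}. For either $S$, and for $\fA$ either a $C^*$-algebra or a unital Banach algebra, we prove that
\begin{equation}\label{intro:reg}
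K_n(I_{S(\fA)})\iso K_n(I_{S(\fA)}[t_1,\dots,t_r])\qquad(n\in\Z,\ r\ge0).
\end{equation}
Since $KH$ is built from the $K$-theory of polynomial rings, \eqref{intro:compa} follows (Theorem \ref{thm:main}). To prove \eqref{intro:reg} we place the substitutions $t_i\mapsto st_i$ along the diagonal of a matrix indexed by the dyadic intervals. Passing from each interval to its left half, or to its right half, gives two endomorphisms of a split extension, both of which induce the identity in $K$-theory. Comparing them shows that $s=0$ and $s=1$ induce the same map. The identity \eqref{intro:hc}, homotopy invariance and the direct summand are also deduced from Proposition \ref{prop:swindle}. No result of \cite{hl} or \cite{tight} is used.

Several of the ideas are borrowed. The factorization argument for $H$-unitality is that of \cite{sw} and \cite[\S5]{tight}. Automatic homotopy invariance of split exact stable functors goes back to Kasparov and Higson \cite{hig}, and was extended to locally convex algebras by Cuntz and Thom \cite{cut}. The use of dyadic subdivision to prove it is taken from Cuntz, Meyer and Rosenberg \cite[Chapter 3]{cmr}. The deduction of $K$-regularity from homotopy invariance is Rosenberg's \cite[Theorem 20]{ros}; see also \cite{cp}. The result closest to Proposition \ref{prop:swindle} is the homotopy invariance theorem of \cite{hl}. That theorem is stated for functors which are split exact on all algebras, which excludes even $K_1$. What we add is the observation that the subdivision can be run directly on polynomial rings, with excision needed for just one ideal, and a proof by two endomorphisms which avoids the calculus of quasi-homomorphisms. The further computations of \cite{tight}, which describe cyclic homology for general $S$ through crossed products and differential forms, are not treated here.

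Section \ref{sec:prelis} fixes notation and lists the general results we quote. Section \ref{sec:exci} proves $H$-unitality, and Section \ref{sec:htpy} contains the swindle. In Section \ref{sec:K} we prove \eqref{intro:compa} and \eqref{intro:reg} (Theorem \ref{thm:main}), then \eqref{intro:hc} (Proposition \ref{prop:hc}), and finally the statement about $\Ktop$ (Proposition \ref{prop:top}).

\section{Preliminaries}\label{sec:prelis}

Algebras are over $\C$. Neither algebras nor homomorphisms are assumed unital. Tensor products, Hochschild homology and cyclic homology are taken over $\Q$.

\subsection{The algebras \topdf{$I_{S(\fA)}$}{IS(A)}}

Throughout, $\fA$ is a Banach algebra and $S\in\{c_0,\ell^{\infty-}\}$. Membership in $S$ does not depend on the order of the terms, so it makes sense for families indexed by any countably infinite set. For nonnegative families $\alpha,\beta\in S$ and $\varepsilon>0$ we have
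\begin{equation}\label{eq:S}
(\alpha_i^\varepsilon)_i\in S,\qquad (\alpha_i\beta_j)_{i,j}\in S.
\end{equation}
For an $\N\times\N$ matrix $T$ over $\fA$, let $N(T)$ be the supremum of the numbers of nonzero entries in its rows and columns. Put
\begin{align*}
\Gami(\fA)&=\{T: N(T)<\infty,\ \sup\nolimits_{i,j}\|T_{ij}\|<\infty\},\\
I_{S(\fA)}&=\{T: N(T)<\infty,\ (\|T_{ij}\|)_{i,j}\in S\}.
\end{align*}
If $N(T),N(U)\le N$, then $N(TU)\le N^2$, each entry of $TU$ is a sum of at most $N$ products, and each entry of $T$ or $U$ contributes to at most $N$ entries of $TU$. Hence $I_{S(\fA)}$ is an ideal in the algebra $\Gami(\fA)$, and a bimodule over $\Gami(\C)$. Fix $r\ge0$ and write
\begin{equation}\label{eq:J}
J=I_{S(\fA)}[t_1,\dots,t_r]\ \triqui\ M=\Gami(\fA)[t_1,\dots,t_r].
\end{equation}
We regard the elements of $M$ as matrices over $\fA[t_1,\dots,t_r]$. An injection $u:\N\to\N$ gives an endomorphism $u_*$ of $M$ which preserves $J$. It moves the $(i,j)$ entry to position $(u(i),u(j))$, and fills the remaining positions with zeros.

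\subsection{Homology theories}\label{subsec:facts}

From now on $F$ denotes one of the functors $K_n$, $KH_n$, $HH_n$. We say that $F$ is \emph{split exact at} an algebra $R$ if it takes every split extension $0\to R\to D\to B\to0$ to a split exact sequence. This holds whenever $R$ satisfies excision for the theory in question. An algebra $R$ is \emph{$H$-unital} if the complex $(R^{\otimes n},b')_{n\ge1}$ is acyclic, where
\[
b'(a_1\otimes\dots\otimes a_n)=\sum_{i=1}^{n-1}(-1)^{i-1}a_1\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_n.
\]
It is \emph{$K_n$-regular} if $K_n(R)\to K_n(R[t_1,\dots,t_r])$ is bijective for all $r$, and \emph{$K$-regular} if this holds for all $n\in\Z$. We quote the following general results.

\begin{enumerate}
\item[(a)] If $E$ is unital and $v,w\in E$ satisfy $wv=1$, then $x\mapsto vxw$ induces the identity of $F(E)$. This is a consequence of matrix stability on unital algebras \cite[Proposition 2.2.6]{friendly}.
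\item[(b)] An $H$-unital algebra satisfies excision in $K$-theory \cite[Theorem B]{sw} and in Hochschild and cyclic homology \cite[Theorem 3.1]{wod}. Its Hochschild homology is computed by the usual complex $C(R)=(R^{\otimes(n+1)},b)_{n\ge0}$ \cite[\S1.4]{lod}.
\item[(c)] If $R$ is $K_q$-regular for all $q\le n$, then $K_n(R)\to KH_n(R)$ is an isomorphism \cite[Proposition 1.5]{kh}.
\item[(d)] Every algebra satisfies excision in $KH$ \cite[Theorem 2.1]{kh}, and for $n\le0$ the functor $K_n$ is split exact at every algebra \cite[\S2]{friendly}.
\end{enumerate}
Item (d) is needed only for Proposition \ref{prop:top}.

\begin{lem}\label{lem:shift}
If $F$ is split exact at $J$, then $u_*$ induces the identity of $F(J)$ for every injection $u:\N\to\N$.
\end{lem}
\begin{proof}
The semidirect product $E=J\rtimes\Gami(\C)$ is unital, and $F(J)\to F(E)$ is injective. Let $v\in\Gami(\C)$ have ones in the positions $(u(i),i)$ and zeros elsewhere, and let $w$ be its transpose. Then $wv=1$, and $x\mapsto vxw$ restricts to $u_*$ on $J$. Apply (a).
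\end{proof}

\section{Excision}\label{sec:exci}

\begin{prop}\label{prop:hunital}
If $\fA$ is a unital Banach algebra or a $C^*$-algebra, then the algebra $J$ of \eqref{eq:J} is $H$-unital. In particular, $F$ is split exact at $J$.
\end{prop}
\begin{proof}
We claim that for every finite set $\Sigma\subset J$ there is $d\in J$ with
\begin{equation}\label{eq:fact}
\Sigma\subset d^2J\qquad\text{and}\qquad d^2x=0\Rightarrow dx=0\quad(x\in J).
\end{equation}
Let $T^1,\dots,T^m\in I_{S(\fA)}$ be the coefficients of the polynomials in $\Sigma$, and put $c_i=\max_{j,k}\|T^k_{ij}\|$. Then $c\in S$. If $\fA$ is unital, set
\[
d_i=c_i^{1/4}1,\qquad U^k_{ij}=c_i^{-1/2}T^k_{ij}\quad(U^k_{ij}=0\text{ if }c_i=0).
\]
If $\fA$ is a $C^*$-algebra, set instead
\[
h_i=\sum_{j,k}T^k_{ij}(T^k_{ij})^*,\qquad d_i=h_i^{1/8},\qquad
U^k_{ij}=\lim_{\varepsilon\downarrow0}\,(h_i+\varepsilon)^{-1/4}T^k_{ij}.
\]
This is the standard factorization of \cite[Proposition 1.4.5]{ped}. We have $\|f(h_i)T^k_{ij}\|\le\|f(h_i)h_i^{1/2}\|$ for continuous real $f$, so the limit exists, has norm at most $\|h_i\|^{1/4}$, and satisfies $h_i^{1/4}U^k_{ij}=T^k_{ij}$.

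In both cases $\|d_i\|=O(c_i^{1/4})$, $\|U^k_{ij}\|=O(c_i^{1/2})$ and $N(U^k)\le N(T^k)$. By \eqref{eq:S}, the matrices $d=\diag(d_i)$ and $U^k$ lie in $I_{S(\fA)}$, and $T^k=d^2U^k$. Since $d_i$ is a scalar or a self-adjoint element of a $C^*$-algebra, $d_i^2a=0$ implies $d_ia=0$ for $a\in\fA$. This proves \eqref{eq:fact}.

Let $J$ act on $J^{\otimes n}$ through the first factor; the action commutes with $b'$. Given a cycle $z$, use \eqref{eq:fact} to write $z=d^2y$. Then $d^2b'(y)=0$. Expanding the other tensor factors in a $\Q$-basis, we get $d\,b'(y)=0$ from \eqref{eq:fact}. Therefore
\[
b'(d\otimes dy)=d^2y-d\otimes d\,b'(y)=z.\qedhere
\]
\end{proof}

\section{Homotopy invariance}\label{sec:htpy}

In this section $\fA$ is an arbitrary Banach algebra.

\subsection{Two shifts on the dyadic intervals}

Let $X$ be the set of intervals $[k2^{-n},(k+1)2^{-n}]$ with $n\ge0$ and $0\le k<2^n$. Let $u,v:X\to X$ take an interval to its left and right half. These maps are injective, and
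\begin{equation}\label{eq:tree}
X=\{[0,1]\}\sqcup u(X)\sqcup v(X).
\end{equation}
The lengths $|x|$ satisfy $\sum_{x\in X}|x|^2=2$, so $(|x|)_{x\in X}\in S$.

Write $J_X\triqui M_X$ for the algebras \eqref{eq:J} formed with the index set $X\times\N$ in place of $\N$, and view their elements as $X\times X$ block matrices. Let $e:J\to J_X$ be the inclusion of the diagonal block at $[0,1]$, and let $u_*,v_*$ be the endomorphisms of $M_X$ given by $u\times\id$ and $v\times\id$. A bijection $X\times\N\cong\N$ identifies $J_X$ with $J$. So if $F$ is split exact at $J$, Lemma \ref{lem:shift} shows that
\begin{equation}\label{eq:shifts}
F(e)\text{ is bijective, and }F(u_*)=F(v_*)=\id\text{ on }F(J_X).
\end{equation}

Now let $B$ be an algebra and let $\phi_s:B\to J$ $(0\le s\le1)$ be homomorphisms. For $b\in B$, define $\lambda(b)$, $\mu(b)$ and $\rho(b)$ to be the block diagonal matrices whose block at $x$ is $\phi_s(b)$, where $s$ is respectively the left endpoint, the midpoint and the right endpoint of $x$.

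\begin{prop}\label{prop:swindle}
Assume that $F$ is split exact at $J$ and that, for every $b\in B$,
\begin{equation}\label{eq:cond}
\lambda(b),\ \mu(b),\ \rho(b)\text{ belong to }M_X\text{ and are congruent modulo }J_X.
\end{equation}
Then $F(\phi_0)=F(\phi_1)$.
\end{prop}
\begin{proof}
Reading off endpoints on the three parts of \eqref{eq:tree} gives
\begin{equation}\label{eq:self}
\lambda=e\phi_0+u_*\lambda+v_*\mu,\qquad \rho=e\phi_1+u_*\mu+v_*\rho.
\end{equation}
The algebra
\[
D=\{(b,T)\in B\times M_X: T-\mu(b)\in J_X\}
\]
is an extension of $B$ by $J_X$. By \eqref{eq:cond} it is split by $\hat\lambda=(\id,\lambda)$, and likewise by $\hat\mu$ and $\hat\rho$. Define maps $D\to B\times M_X$ by
\begin{align*}
\sigma_0(b,T)&=\bigl(b,\ e\phi_0(b)+u_*T+v_*\mu(b)\bigr),\\
\sigma_1(b,T)&=\bigl(b,\ e\phi_1(b)+u_*\mu(b)+v_*T\bigr).
\end{align*}
They are homomorphisms, because the three summands are supported on the three parts of \eqref{eq:tree}. The map $\sigma_0$ restricts to $u_*$ on $J_X$, and $\sigma_0\hat\lambda=\hat\lambda$ by \eqref{eq:self}. We have
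\[
D=J_X\oplus\hat\lambda(B),\qquad F(D)=F(J_X)\oplus F(\hat\lambda)(F(B)).
\]
The first decomposition shows that $\sigma_0$ maps $D$ to itself. The second, together with \eqref{eq:shifts}, shows that it induces the identity of $F(D)$. The same reasoning applies to $\sigma_1$, with $v_*$ and $\hat\rho$ in place of $u_*$ and $\hat\lambda$. Hence
\[
F(\sigma_0\hat\mu)=F(\sigma_1\hat\mu).
\]

These two composites differ only in the block at $[0,1]$. Precisely, $\sigma_i\hat\mu=\theta\circ(\phi_i,\id)$ for the homomorphism
\[
\theta:J\times B\to D,\qquad\theta(c,b)=\bigl(b,\ e(c)+u_*\mu(b)+v_*\mu(b)\bigr).
\]
Split exactness gives $F(J\times B)=F(J)\oplus F(B)$, so
\[
F(\sigma_i\hat\mu)=F(\theta|_J)F(\phi_i)+F(\theta|_B)\qquad(i=0,1).
\]
Finally $F(\theta|_J)$ is injective, since it is $F(e)$ followed by the inclusion $F(J_X)\subset F(D)$. Thus $F(\phi_0)=F(\phi_1)$.
\end{proof}

\subsection{Polynomial and continuous homotopies}

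\begin{coro}\label{coro:poly}
If $F$ is split exact at $J=I_{S(\fA)}[t_1,\dots,t_r]$, then the inclusion of the constants induces an isomorphism $F(I_{S(\fA)})\iso F(J)$.
\end{coro}
\begin{proof}
Take $B=J$, and let $\phi_s$ substitute $st_i$ for each $t_i$. It suffices to check \eqref{eq:cond} when $b$ is a monomial, say of degree $k$ with coefficient $T$. The coefficients of $\lambda(b)$, $\mu(b)$ and $\rho(b)$ have diagonal blocks $s^kT$, so these three matrices lie in $M_X$. For $s,s'\in x$ we have
\[
\|s^kT_{ij}-s'^kT_{ij}\|\le k\,|x|\,\|T_{ij}\|.
\]
By \eqref{eq:S}, the right side belongs to $S$ as a family indexed by $(x,i,j)$. So \eqref{eq:cond} holds, and $F(\phi_0)=F(\phi_1)=\id$. As $\phi_0$ is a retraction onto the constants, the corollary follows.
\end{proof}

A \emph{continuous homotopy} from a Banach algebra $\fB$ to $\fA$ is a bounded homomorphism $h:\fB\to C([0,1],\fA)$; we write $h_s=\ev_sh$. It is \emph{H\"older} if there are $C,\varepsilon>0$ such that $\|h_s(a)-h_{s'}(a)\|\le C|s-s'|^\varepsilon\|a\|$ for all $a$, $s$ and $s'$.

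\begin{coro}\label{coro:cont}
Let $h$ be a continuous homotopy, assumed to be H\"older if $S=\ell^{\infty-}$. If $F$ is split exact at $I_{S(\fA)}$, then $h_0$ and $h_1$ induce the same map $F(I_{S(\fB)})\to F(I_{S(\fA)})$.
\end{coro}
\begin{proof}
Take $r=0$ and $B=I_{S(\fB)}$, and let $\phi_s$ apply $h_s$ to each entry. For $T\in B$, the matrices $\lambda(T)$, $\mu(T)$ and $\rho(T)$ lie in $M_X$ because $h$ is bounded. It remains to see that the family
\[
\delta_{x,i,j}=\sup_{s,s'\in x}\|h_s(T_{ij})-h_{s'}(T_{ij})\|
\]
belongs to $S$. In the H\"older case $\delta_{x,i,j}\le C|x|^\varepsilon\|T_{ij}\|$, and \eqref{eq:S} applies. Suppose that $S=c_0$, and let $\eta>0$. Since $\delta_{x,i,j}\le2\|h\|\|T_{ij}\|$, only finitely many pairs $(i,j)$ allow $\delta_{x,i,j}\ge\eta$. For each of them only finitely many $x$ do, by uniform continuity of $s\mapsto h_s(T_{ij})$.
\end{proof}

\section{The \topdf{$K$}{K}-theory and cyclic homology of \topdf{$I_{S(\fA)}$}{IS(A)}}\label{sec:K}

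\subsection{The comparison map}

\begin{thm}\label{thm:main}
Let $S\in\{c_0,\ell^{\infty-}\}$, and let $\fA$ be a $C^*$-algebra or a unital Banach algebra.
\begin{enumerate}
\item[i)] The algebra $I_{S(\fA)}$ is $K$-regular, and $K_n(I_{S(\fA)})\to KH_n(I_{S(\fA)})$ is an isomorphism for every $n\in\Z$.
\item[ii)] On such algebras, $\fA\mapsto K_n(I_{S(\fA)})$ is invariant under continuous homotopies if $S=c_0$, and under H\"older homotopies if $S=\ell^{\infty-}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:hunital}, $K_n$ is split exact at $I_{S(\fA)}[t_1,\dots,t_r]$ for all $n$ and $r$. Corollary \ref{coro:poly} gives $K$-regularity, and \ref{subsec:facts}(c) gives the rest of i). Part ii) is Corollary \ref{coro:cont}.
\end{proof}

\subsection{Relative cyclic homology}

\begin{prop}\label{prop:hc}
For $S$ and $\fA$ as in Theorem \ref{thm:main}, we have
\[
HC_*(\Gami(\fA):I_{S(\fA)})=0.
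\]
\end{prop}
\begin{proof}
Put $I=I_{S(\fA)}$. Both $I$ and $I[t]$ are $H$-unital. By Corollary \ref{coro:poly}, the evaluations $\ev_0,\ev_1:I[t]\to I$ induce the same map in Hochschild homology. Multiplying the first tensor factor by $t$ defines a chain map $\tau:C(I)\to C(I[t])$ with $\ev_0\tau=0$ and $\ev_1\tau=\id$. Hence $HH_*(I)=0$. Connes' exact sequence gives $HC_*(I)=0$, and excision identifies these groups with the relative ones.
\end{proof}

\subsection{Topological \topdf{$K$}{K}-theory}

The assertion about $KH$ in the next proposition is due to Abadie and Corti\~nas \cite{hl}. Our proof uses three standard properties of the topological $K$-theory of Banach algebras \cite{black}. It is homotopy invariant, it has long exact sequences for extensions, and $\Ktop_0=K_0$ takes the closure of an increasing union of Banach subalgebras to the colimit.

\begin{prop}\label{prop:top}
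For every Banach algebra $\fA$ and every $n\ge0$, the group $\Ktop_n(\fA)$ is naturally a direct summand of $KH_n(I_{S(\fA)})$. For $\fA$ as in Theorem \ref{thm:main}, it is therefore a direct summand of $K_n(I_{S(\fA)})$.
\end{prop}
\begin{proof}
Write $G_n(\fA)=KH_n(I_{S(\fA)})$. We use induction on $n$, for all $\fA$ at once. By \ref{subsec:facts}(d) and Corollary \ref{coro:poly}, $I_{S(\fA)}$ is $K_q$-regular for $q\le0$. Hence $G_0(\fA)=K_0(I_{S(\fA)})$. Let $\widehat\fA$ be the completion of $I_{S(\fA)}$ in the submultiplicative norm $\sup_j\sum_i\|T_{ij}\|$. This norm is at most $N(T)\sup_{i,j}\|T_{ij}\|$ and $S\subset c_0$, so $\bigcup_kM_k\fA$ is dense in $\widehat\fA$. By continuity and matrix stability of $K_0$, the composite
\[
K_0(\fA)\to K_0(I_{S(\fA)})\to K_0(\widehat\fA)
\]
induced by the corner inclusion is a natural isomorphism. This settles $n=0$.

Let $P\fA$ be the Banach algebra of Lipschitz maps $f:[0,1]\to\fA$ with $f(0)=0$, and let $\Omega\fA$ be the kernel of $\ev_1:P\fA\to\fA$. The extension
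\[
0\to\Omega\fA\to P\fA\to\fA\to0
\]
has a bounded linear section, so it stays exact after applying $I_{S(-)}$. It thus gives long exact sequences for both $E=G$ and $E=\Ktop$. The maps $\ev_s$ form a H\"older homotopy from $0$ to $\ev_1$, so $E_n(\ev_1)=0$; for $E=G$ this is Corollary \ref{coro:cont}. In both cases we get a natural isomorphism
\[
E_n(\fA)\cong\ker\bigl(E_{n-1}(\Omega\fA)\to E_{n-1}(P\fA)\bigr)\qquad(n\ge1).
\]
By induction there are natural maps $\Ktop_{n-1}\to G_{n-1}\to\Ktop_{n-1}$ whose composite is the identity. Restricting them to these kernels gives such maps in degree $n$.
\end{proof}

\end{document}
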